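\documentclass[a4paper]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\AdS}{\mathbb{A}\mathrm{d}\mathbb{S}}
\newcommand{\wAdS}{\widehat{\AdS^3}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Pml}{\Phi_{M\!L}}
\newcommand{\cone}{\mathcal C}
\newcommand{\CH}{\mathcal{CH}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A maximum principle for maximal surfaces and the width]{A maximum principle for maximal surfaces in Anti-de Sitter space, the width of convex hulls and minimal Lagrangian extensions}
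\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with explicit constants, of Seppi's bounds on the principal curvatures of a maximal surface in $\AdS^3$ in terms of the width of its convex hull. Small and large principal curvatures are treated together, by one application of the maximum principle. No Schauder estimate, compactness theorem for surfaces, or gradient estimate for the curvature is needed.

We deduce Seppi's theorem on minimal Lagrangian extensions in the form $\ln K\leq 10\|\phi\|_{cr}$, where $K$ is the maximal dilatation of the extension of a quasisymmetric homeomorphism $\phi$.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Mess \cite{mess}, Anti-de Sitter space $\AdS^3$ has been a tool of Teichm\"uller theory. Its boundary at infinity is $\RP^1\times\RP^1$, and so contains the graph $gr(\phi)$ of any orientation-preserving homeomorphism $\phi$ of the circle. Bonsante and Schlenker \cite{BS} showed that $gr(\phi)$ bounds an entire maximal surface $S$ of nonpositive curvature. The principal curvatures of $S$ are then $\pm\lambda$ with $0\leq\lambda\leq1$. They also introduced the \emph{width} $w\in[0,\pi/2]$, the supremum of the lengths of timelike segments in the convex hull of $gr(\phi)$. They proved that each of the conditions $\|\lambda\|_\infty<1$ and $w<\pi/2$ holds exactly when $\phi$ is quasisymmetric, that is, when its \emph{cross-ratio norm}
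$$\|\phi\|_{cr}=\sup_{cr(Q)=-1}\bigl|\ln|cr(\phi(Q))|\bigr|$$
is finite.

Seppi \cite{seppi} turned these equivalences into estimates, bounding $\|\lambda\|_\infty$ by $w$ and $w$ by $\|\phi\|_{cr}$. From them he derived his main theorem, on the dilatation of minimal Lagrangian extensions. Here we give an elementary proof of this whole chain of upper bounds. No result of \cite{seppi} is used.

\subsection*{Principal curvatures and the width}

Our basic result is a single inequality, valid for all values of the width.

\begin{thmx}\label{thm width}
Let $S\subset\AdS^3$ be an entire maximal surface of nonpositive curvature, bounded by the graph of an orientation-preserving homeomorphism. Let $w$ be the width and $\Lambda=\|\lambda\|_\infty$. Then
\begin{equation}\label{eq main}
\left(\cos\frac w2-\Lambda\sin\frac w2\right)^4\leq(1-\Lambda^2)\left(1+4\Lambda\sin\frac w2\right).
\end{equation}
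\end{thmx}

\begin{corx}\label{cor width}
In the setting of Theorem \ref{thm width}, if $w<\pi/2$ then $\|\lambda\|_\infty<1$ and
\begin{equation}\label{eq arctanh}
\arctanh\|\lambda\|_\infty\leq5\arcsinh(\tan w)\,.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\|\lambda\|_\infty\leq5\tan w$;
\item[(ii)] for every $M>4$ there is $\delta\in(0,1)$, depending only on $M$, such that
$$\tan w\geq\left(\frac1{1-\|\lambda\|_\infty}\right)^{1/M}\qquad\text{whenever }\|\lambda\|_\infty\geq\delta\,.$$
\end{itemize}
\end{corx}

Items (i) and (ii) are Theorems 1.A and 1.B of \cite{seppi}, where the constants are unspecified. (Those theorems hold trivially if $w=\pi/2$.) Trebeschi \cite{trebeschi} has extended the first one to hypersurfaces of constant mean curvature in all dimensions, again by Schauder estimates.

\subsection*{The dilatation of minimal Lagrangian extensions}

By \cite{BS}, a quasisymmetric homeomorphism has exactly one quasiconformal extension $\Pml:\Hyp^2\to\Hyp^2$ which preserves area and has minimal graph in $\Hyp^2\times\Hyp^2$. The logarithm of the maximal dilatation is at most a constant multiple of $\|\phi\|_{cr}$ for the Beurling--Ahlfors extension \cite{BA} and for the Douady--Earle extension \cite{DE,HM}. Seppi's theorem \cite[Corollary 2.D]{seppi} says that the same is true of $\Pml$. We prove it in the following form.

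\begin{thmx}\label{thm extension}
For every quasisymmetric homeomorphism $\phi$ of $\RP^1$, the maximal dilatation of the minimal Lagrangian extension satisfies
$$\ln K(\Pml)\leq10\,\|\phi\|_{cr}\,.$$
\end{thmx}

In \cite{seppi2} it is pointed out that the original proof gives no value for the constant, and it is shown that the constant cannot be less than $\sqrt2/2$. We do not know of an earlier explicit upper bound.

\subsection*{The width and the cross-ratio norm}

To pass from Corollary \ref{cor width} to Theorem \ref{thm extension} one needs the following inequality, which is \cite[Proposition 3.A]{seppi}.

\begin{propx}\label{prop cross}
If $\phi$ is quasisymmetric, the width of the convex hull of $gr(\phi)$ satisfies $\tan w\leq\sinh(\|\phi\|_{cr}/2)$.
\end{propx}

We keep Seppi's idea of testing $\phi$ on a symmetric quadruple which contains two contact points of a support plane. Our proof is shorter because it uses only one support plane. Thus we neither pass to a limit in which the width is attained, nor compare the contact sets of two planes.

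\subsection*{Outline of the main proof}

In \cite{seppi}, items (i) and (ii) have separate proofs. The first uses Schauder estimates, made uniform by compactness of the space of maximal surfaces. The second uses a gradient bound for $\ln(1-\lambda)$, based on unpublished work of Bonsante, Schlenker and Wolf, followed by barriers and differential inequalities along the lines of curvature. In the application to $\Pml$, one more compactness argument covers the intermediate range.

We work instead with the two functions $u=\langle p,x\rangle$ and $\nu=\langle p,N\rangle$ on $S$. Here $x\in\R^{2,2}$ is the position vector, $N$ is a unit normal, and $p$ is a unit timelike vector whose product with the boundary curve is positive. We call such a vector $p$ \emph{admissible}. It is dual to a plane which misses the convex hull.

\begin{propx}\label{prop key}
Let $S$ be as in Theorem \ref{thm width}. For every admissible $p$ and either choice of $N$, the inequality
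$$(\nu-\Lambda u)_+^4\leq(1-\lambda^2)(1+4\Lambda u)$$
holds on $S$, where $a_+=\max(a,0)$.
\end{propx}

To prove this we look at a maximum point of the quotient of the two sides, in the manner of the Ahlfors--Schwarz lemma. Besides the standard formulae for the Laplacians of $u$, $\nu$ and $\lambda^2$, we only need the bound $\nu-\Lambda u\leq1$. That bound is obtained by following the gradient lines of $u$, a device also used in \cite[Lemma 3.1]{seppi}; it is related to the gradient bound for horofunctions of Labourie and Toulisse \cite{LT}. Theorem \ref{thm width} then follows because every normal geodesic of $S$ leaves the convex hull, in one of its two directions, within time $w/2$.

\subsection*{Organization of the paper}

Section \ref{sec prelim} fixes the notation and derives the basic identities. Proposition \ref{prop cross} is proved in Section \ref{sec cross}. Section \ref{sec curvature} contains the proofs of Proposition \ref{prop key}, Theorem \ref{thm width} and Corollary \ref{cor width}. Theorem \ref{thm extension} is deduced in Section \ref{sec extension}.

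\section{Anti-de Sitter space, convex hulls and maximal surfaces}\label{sec prelim}

We write $\R^{2,2}=\C^2$, with the product $\langle(z,\zeta),(z',\zeta')\rangle=\Re(z\overline{z'}-\zeta\overline{\zeta'})$. Let $\wAdS=\{\langle x,x\rangle=-1\}$ and $\AdS^3=\wAdS/\{\pm1\}$. The vector $(0,i\zeta)$ at $(z,\zeta)$ is declared future-directed. Timelike geodesics have the form $t\mapsto(\cos t)x+(\sin t)n$, where $n$ is a unit timelike vector orthogonal to $x$.

The boundary $\partial_\infty\AdS^3$ is the set of null lines. Viewing $\RP^1$ as the unit circle, we identify the line through $(e^{i\alpha},e^{i\beta})$ with the point $(e^{i(\alpha-\beta)},e^{i(\alpha+\beta)})$ of $\RP^1\times\RP^1$. The identity component $\mathrm{SO}_0(2,2)$ then acts by a M\"obius transformation on each factor \cite{mess}.

Cross-ratios are normalized by $cr(a,b,c,\infty)=-(c-b)/(b-a)$. The norm $\|\phi\|_{cr}$ is unchanged when $\phi$ is composed with M\"obius transformations on either side.

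\subsection{The convex hull and its width}

Let $\phi$ be an orientation-preserving homeomorphism of the circle, and let $f:\R\to\R$ be a lift, so that $\phi(e^{i\theta})=e^{if(\theta)}$. The graph $gr(\phi)$ is the projectivization of the closed curve $\Gamma$ given by
$$\xi(\theta)=(e^{i\alpha(\theta)},e^{i\beta(\theta)})\,,\qquad\alpha(\theta)=\frac{f(\theta)+\theta}2\,,\qquad\beta(\theta)=\frac{f(\theta)-\theta}2\,.$$
The lift $f+2\pi$ gives the curve $-\Gamma$. Distinct points of $\Gamma$ have negative product, since
$$\langle\xi(\theta),\xi(\theta')\rangle=-2\sin\frac{f(\theta)-f(\theta')}2\,\sin\frac{\theta-\theta'}2\,.$$
In particular $p_0=-\xi(0)-\xi(\pi)$ has positive product with all of $\Gamma$. Hence the convex cone $\cone$ generated by $\Gamma$ is closed and contains no line.

The \emph{convex hull} of $gr(\phi)$ is $\CH=\cone\cap\wAdS$, which we identify with its image in $\AdS^3$. A point of $\CH$ is a positive combination of at least two distinct points of $\Gamma$, so
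\begin{equation}\label{eq negative}
\langle y,\xi\rangle<0\qquad\text{for all }y\in\CH,\ \xi\in\Gamma\,.
\end{equation}
The \emph{width} $w$ is the supremum of the lengths of timelike geodesic segments in $\CH$, or $0$ if there is none. By \eqref{eq negative}, any two points of $\CH$ have negative product. So these segments are shorter than $\pi/2$, and $w\leq\pi/2$.

\begin{lemma}\label{lemma timelike}
Let $p\neq0$ satisfy $\langle p,\cdot\rangle\geq0$ on $\Gamma$. If $\langle p,\cdot\rangle$ is positive on $\Gamma$, or vanishes at a point of $\CH$, then $p$ is timelike.
\end{lemma}

\begin{proof}
Write $p=(z,\zeta)$. Since $\alpha:\R\to\R$ is onto, there is $\theta$ with $z=-|z|e^{i\alpha(\theta)}$. Then
$$0\leq\langle p,\xi(\theta)\rangle=-|z|-\Re(\zeta e^{-i\beta(\theta)})\leq|\zeta|-|z|\,.$$
If $p$ is not timelike, both inequalities are equalities, and $p=-|z|\xi(\theta)$. Then $\langle p,\cdot\rangle$ vanishes at $\xi(\theta)$ and is positive on $\CH$ by \eqref{eq negative}, contrary to the hypothesis.
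\end{proof}

\subsection{Maximal surfaces}

A spacelike surface $S\subset\AdS^3$ is \emph{entire} if it is a properly embedded disc. Suppose that its boundary at infinity is $gr(\phi)$. A disc has one end, so one of the two lifts of $S$ to $\wAdS$ accumulates only on the rays through $\Gamma$. We identify $S$ with this lift.

Let $x$ be the position vector of $S$, let $N$ be either unit normal field, and let $B=dN$ be the shape operator. The surface is \emph{maximal} if $\tr B=0$. In this case $B$ has eigenvalues $\pm\lambda$ with $\lambda\geq0$, and $\lambda^2=-\det B$ is smooth. By the Gauss equation the curvature of $S$ is $K_S=\lambda^2-1$. We denote by $\Delta$ the Laplace--Beltrami operator of $S$.

The following identities are well known, see \cite{BS} and \cite[Lemma 3.11]{KS}.

\begin{lemma}\label{lemma identities}
Let $S$ be maximal, let $\langle p,p\rangle=-1$, and put $u=\langle p,x\rangle$, $\nu=\langle p,N\rangle$. Then
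\begin{gather}
u^2+\nu^2=1+\|\grad u\|^2\,,\qquad\grad\nu=B(\grad u)\,,\label{eq first}\\
\Delta u=2u\,,\qquad\Delta\nu=2\lambda^2\nu\,,\qquad\Delta(\lambda^2)\geq-4\lambda^2(1-\lambda^2)\,.\label{eq second}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{eq first} follow from $p=\grad u-ux-\nu N$ and the symmetry of $B$. The flat connection $D$ of $\R^{2,2}$ and the Levi-Civita connection $\nabla$ of $S$ are related by
$$D_XY=\nabla_XY+\langle X,Y\rangle x+\langle BX,Y\rangle N\,.$$
Taking traces gives $\Delta x=2x$ and $\Delta N=\operatorname{div}B+\tr(B^2)N$. By the Codazzi equation $\operatorname{div}B=\grad\tr B=0$, so $\Delta N=2\lambda^2N$.

The Codazzi equation also says that the second fundamental form is $\Re(q\,dz^2)$ with $q$ holomorphic, in any coordinate in which the metric is $e^{2\rho}|dz|^2$. Thus $\lambda=|q|e^{-2\rho}$. Where $\lambda\neq0$ we get
$$\frac{\Delta(\lambda^2)}{\lambda^2}\geq\Delta\ln(\lambda^2)=-4\Delta\rho=4K_S=-4(1-\lambda^2)\,.$$
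Where $\lambda=0$, the function $\lambda^2$ has a minimum, so $\Delta(\lambda^2)\geq0$.
\end{proof}

\section{The cross-ratio norm bounds the width}\label{sec cross}

In this section we show that $\tan w\leq\sinh(\|\phi\|_{cr}/2)$. The idea is that, seen from any point of its boundary, the convex hull lies in a wedge whose angle is controlled by $\|\phi\|_{cr}$.

\begin{proof}[Proof of Proposition \ref{prop cross}]
Put $k=\|\phi\|_{cr}$ and $\beta_0=\arctan\sinh(k/2)$. Consider a future-directed timelike segment in $\CH$, from $y$ to $y'$, of length $\ell>0$. We must show that $\ell\leq\beta_0$.

Prolonging the segment to the past, we may assume that $y$ is a boundary point of $\cone$. Let $p^\perp$ be a support hyperplane of $\cone$ at $y$. By Lemma \ref{lemma timelike}, $p$ is timelike. After applying an element of $\mathrm{SO}_0(2,2)$, which does not change $k$, we have $y=(0,1)$ and $p^\perp=\{\Im\zeta=0\}$. Since $\Im\zeta>0$ at $y'$, we have $\Im\zeta\geq0$ on $\cone$. Also $\Re\zeta>0$ on $\Gamma$, by \eqref{eq negative}. Adding a multiple of $4\pi$ to $f$, we therefore get
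$$f(\theta)=\theta+2\beta(\theta)\,,\qquad0\leq\beta(\theta)<\pi/2\,.$$

The point $y$ is a positive combination of points of $\Gamma\cap p^\perp$. These are the points $(e^{i\theta},1)$ with $f(\theta)=\theta$. So $0$ is in the convex hull of the corresponding points $e^{i\theta}$, and every component of the open set $\{\beta>0\}\subset\R$ has length at most $\pi$.

Let $\theta$ belong to such a component. Conjugating $\phi$ by a rotation, we may suppose that the component is $(-a,a)$ with $a\leq\pi/2$. The function
$$X(s)=\frac{\sin((a+s)/2)}{\sin((a-s)/2)}$$
is a projective coordinate on the circle. It maps $(a-2\pi,a)$ increasingly onto $\R$, and $X(-a)=0$. In this coordinate $\phi$ is an increasing homeomorphism $g$ of $\R$, with $g(0)=0$ and $g(r)\geq r$ for all $r$. For $r>0$ we thus have $|g(-r)|\leq r$. The quadruple $(-r,0,r,\infty)$ has cross-ratio $-1$, so
$$\frac{g(r)}r\leq\frac{g(r)}{|g(-r)|}\leq e^k\,.$$
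For $|s|<a$ we have $\cos s\leq(\sin a+\cos a)\cos s\leq\sin a\cos s+\cos a$, and hence
$$(\ln X)'(s)=\frac{\sin a}{\cos s-\cos a}\geq\frac1{\cos s}\,.$$
Take $r=X(\theta)$ and write $\beta=\beta(\theta)$. Since $1/\cos s$ increases with $|s|$, we obtain
$$k\geq\ln\frac{X(\theta+2\beta)}{X(\theta)}\geq\int_\theta^{\theta+2\beta}\frac{ds}{\cos s}\geq\int_{-\beta}^{\beta}\frac{ds}{\cos s}=2\arcsinh(\tan\beta)\,.$$

Thus $0\leq\beta\leq\beta_0$ everywhere. The convex wedge $\{0\leq\arg\zeta\leq\beta_0\}$ contains $\Gamma$, so it contains $y'=(z',\zeta')$. As $|\zeta'|^2=1+|z'|^2\geq1$, we conclude that
\[\cos\ell=-\langle y,y'\rangle=\Re\zeta'\geq\cos\beta_0\,.\qedhere\]
\end{proof}

\section{The width bounds the principal curvatures}\label{sec curvature}

Throughout this section $S$ is as in Theorem \ref{thm width}, so that $\Lambda=\|\lambda\|_\infty\leq1$. Recall that $p$ is \emph{admissible} if $\langle p,p\rangle=-1$ and $\langle p,\cdot\rangle>0$ on $\Gamma$, and that $u=\langle p,x\rangle$ and $\nu=\langle p,N\rangle$.

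\subsection{A bound along gradient lines}

\begin{lemma}\label{lemma flow}
If $p$ is admissible, then $u$ is proper and nonnegative on $S$, and $\nu-\Lambda u\leq1$.
\end{lemma}

\begin{proof}
As $x$ leaves the compact subsets of $S$, its Euclidean norm tends to infinity and its direction accumulates on $\Gamma$. Hence $u\to+\infty$. So $u$ has a minimum, at which $2u=\Delta u\geq0$.

The flow line of $-\grad u$ starting at any point $x$ stays in the compact set $\{u\leq u(x)\}$. It is therefore defined for all $t\geq0$, and accumulates at a critical point $y$ of $u$. Along this line, by \eqref{eq first},
$$\frac d{dt}(\nu-\Lambda u)=\Lambda\|\grad u\|^2-\langle B(\grad u),\grad u\rangle\geq0\,.$$
By \eqref{eq first} again, $u(y)^2+\nu(y)^2=1$. Hence $\nu(x)-\Lambda u(x)\leq\nu(y)-\Lambda u(y)\leq1$.
\end{proof}

\subsection{The maximum principle}

We now prove that $(\nu-\Lambda u)_+^4\leq(1-\lambda^2)(1+4\Lambda u)$.

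\begin{proof}[Proof of Proposition \ref{prop key}]
If $\Lambda=0$ this is Lemma \ref{lemma flow}, so assume $\Lambda>0$. Fix $\epsilon>0$ and set
$$v=\nu-\Lambda u\,,\qquad h=1-\lambda^2+\epsilon\,,\qquad m=1+4\Lambda u\,,\qquad F=\frac{v_+^4}{hm}\,.$$
Since $\epsilon$ is arbitrary, it is enough to show that $F\leq1$. From \eqref{eq second},
\begin{equation}\label{eq three}
\Delta v=2\lambda^2v-\tfrac12(1-\lambda^2)(m-1)\,,\qquad\Delta h\leq4\lambda^2h\,,\qquad\Delta m=2(m-1)\,.
\end{equation}

By Lemma \ref{lemma flow} we have $v\leq1$ and $m\geq1$, and $F\leq1/(\epsilon m)$ tends to $0$ at infinity. Suppose that $\sup F>1$. Then $F$ attains its maximum, and from now on we work at a maximum point. There $v>0$ and
\begin{equation}\label{eq at max}
(1-\lambda^2)\,m<v^4\leq v\leq1\,.
\end{equation}
The gradient of $\ln F$ vanishes, so $4\grad\ln v=\grad\ln h+\grad\ln m$. This implies
$$4\|\grad\ln v\|^2\leq\|\grad\ln h\|^2+\|\grad\ln m\|^2\,.$$
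Now $\Delta\ln\psi=\Delta\psi/\psi-\|\grad\ln\psi\|^2$ for any positive function $\psi$, so the gradient terms in $\Delta\ln F$ have nonnegative sum. Using \eqref{eq three} and then \eqref{eq at max}, we find
\begin{align*}
\Delta\ln F&\geq4\,\frac{\Delta v}v-\frac{\Delta h}h-\frac{\Delta m}m\\
&\geq4\lambda^2-2(m-1)\left(\frac{1-\lambda^2}v+\frac1m\right)\\
&\geq4\lambda^2-\frac{4(m-1)}m=\frac4m\Bigl(1-(1-\lambda^2)\,m\Bigr)>0\,.
\end{align*}
This is impossible at a maximum.
\end{proof}

\subsection{Estimates in terms of the width}

It remains to choose $p$.

\begin{proof}[Proof of Theorem \ref{thm width}]
Fix $x\in S$ and $t\in(w/2,\pi/2)$. The two points $(\cos t)x\pm(\sin t)N(x)$ are not both in $\cone$, for otherwise $\CH$ would contain a timelike segment of length $2t>w$. Choose the sign of $N$ so that
$$y=(\cos t)x-(\sin t)N(x)\notin\cone\,.$$
Since $\cone$ is a closed convex cone, there is $p$ with $\langle p,y\rangle<0$ and $\langle p,\cdot\rangle\geq0$ on $\cone$. Adding a small positive multiple of $p_0$, we make $\langle p,\cdot\rangle$ positive on $\Gamma$. By Lemma \ref{lemma timelike} we can then rescale $p$ to be admissible.

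At the point $x$ we have $0\leq u\cos t<\nu\sin t$, and $R=\sqrt{u^2+\nu^2}\geq1$ by \eqref{eq first}. Therefore $u\leq R\sin t$ and $\nu\geq R\cos t$. Proposition \ref{prop key} gives
$$R^4(\cos t-\Lambda\sin t)_+^4\leq(1-\lambda(x)^2)(1+4\Lambda R\sin t)\leq R^4(1-\lambda(x)^2)(1+4\Lambda\sin t)\,.$$
Divide by $R^4$, let $t\to w/2$, and take the infimum over $x\in S$. This proves \eqref{eq main}; the positive part can be dropped because $w/2\leq\pi/4$ and $\Lambda\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor width}]
Since $w<\pi/2$, the left-hand side of \eqref{eq main} is positive, so $\Lambda<1$. Put $\tau=\tan(w/2)$. Then $\arcsinh(\tan w)=2\arctanh\tau$, and \eqref{eq arctanh} reads
$$\arctanh\Lambda\leq10\arctanh\tau\,.$$
This is clear if $\Lambda\leq\tau$, so assume $\Lambda>\tau$. Then $\cos^{-2}(w/2)=1+\tau^2\leq1+\Lambda\tau$. Also $1+4\Lambda\sin(w/2)\leq(1+\Lambda\tau)^4$. Hence \eqref{eq main} yields
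$$\frac1{1-\Lambda^2}\leq\frac{(1+\Lambda\tau)^6}{(1-\Lambda\tau)^4}\leq\left(\frac{1+\Lambda\tau}{1-\Lambda\tau}\right)^5.$$
Taking logarithms, and using the convexity of $\arctanh$ on $[0,1)$, we get
$$\Lambda\arctanh\Lambda=\sum_{n\geq1}\frac{\Lambda^{2n}}{2n-1}\leq\sum_{n\geq1}\frac{\Lambda^{2n}}n=\ln\frac1{1-\Lambda^2}\leq10\arctanh(\Lambda\tau)\leq10\Lambda\arctanh\tau\,.$$
This proves \eqref{eq arctanh}. Item (i) follows, since $\Lambda\leq\arctanh\Lambda$ and $\arcsinh(\tan w)\leq\tan w$.

For (ii), observe that $(\cos(w/2)-\sin(w/2))^2=1-\sin w\geq\frac12\cos^2w$. The right-hand side of \eqref{eq main} is at most $2(1-\Lambda)(1+2\sqrt2)\leq8(1-\Lambda)$. Thus $\cos^4w\leq32(1-\Lambda)$, that is,
$$\tan^2w\geq\frac1{\sqrt{32(1-\Lambda)}}-1\,.$$
If $M>4$, the right-hand side exceeds $(1-\Lambda)^{-2/M}$ for all $\Lambda$ close enough to $1$.
\end{proof}

\section{Application: the dilatation of minimal Lagrangian extensions}\label{sec extension}

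The \emph{maximal dilatation} $K(\Phi)$ of an orientation-preserving diffeomorphism $\Phi$ of $\Hyp^2$ is the supremum of the ratio of the larger to the smaller singular value of $d\Phi$. We recall the construction of the minimal Lagrangian extension. It is due to Bonsante and Schlenker \cite[Theorem 1.4 and Proposition 1.5]{BS}, and the formulae for the metrics are from \cite[Lemma 3.16]{KS}.

\begin{theorem}[\cite{BS,KS}]\label{thm BS}
Let $\phi$ be quasisymmetric. There are an entire maximal surface $S$ of negative curvature with boundary $gr(\phi)$, and diffeomorphisms $\Phi_l,\Phi_r:S\to\Hyp^2$, such that $\Pml=\Phi_r\circ\Phi_l^{-1}$ and
$$\Phi_l^*g_{\Hyp^2}=I((E+JB)\cdot,(E+JB)\cdot)\,,\qquad\Phi_r^*g_{\Hyp^2}=I((E-JB)\cdot,(E-JB)\cdot)\,.$$
Here $I$ is the induced metric of $S$, $J$ is its complex structure, and $E$ is the identity.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm extension}]
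Since $B$ is symmetric and traceless, $JB$ is symmetric with eigenvalues $\pm\lambda$. By Theorem \ref{thm BS}, the singular values of $d\Pml$ at $\Phi_l(x)$ are $(1+\lambda(x))/(1-\lambda(x))$ and its inverse. Proposition \ref{prop cross} gives $w<\pi/2$ and $\arcsinh(\tan w)\leq\|\phi\|_{cr}/2$. Hence, by \eqref{eq arctanh},
\[\ln K(\Pml)=2\ln\frac{1+\|\lambda\|_\infty}{1-\|\lambda\|_\infty}=4\arctanh\|\lambda\|_\infty\leq20\arcsinh(\tan w)\leq10\,\|\phi\|_{cr}\,.\qedhere\]
\end{proof}

\end{document}
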